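\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\theoremstyle{definition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\JK}{\mathrm{JK\text{-}Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hspace*{\fill}$\blacksquare$}

\title{\bf A tiling rule for the Jeffrey-Kirwan residues\\ of $BCD$-instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an explicit formula for the Jeffrey-Kirwan residue of every Weyl orbit of poles in the $SO(N)$ and $Sp(N)$ Nekrasov integrals, for any rank and instanton number and for independent $\ep_1,\ep_2$. In the chamber chosen by Nakamura, the residue is a sum over the ordered tilings of the box diagram of the pole by ordinary Young diagrams. Each tile carries an arm-leg weight and a residue in one variable. The formula covers overlapping boxes and poles of any order. We also find a hook formula for the multiplicity factors, classify the contributing $Sp(0)$ diagrams without overlaps, and prove
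\[
Z^{Sp(0)}_k=\frac{(-1)^k}{2^kk!\,\ep_1^k\ep_2^k}
\]
for all $k$, which Nakamura had observed for $k\le8$.
\end{abstract}

\section{Introduction and Summary}

The instanton corrections encoded in Seiberg-Witten curves \cite{SW} can be computed by localization. For a classical gauge group this produces a finite dimensional contour integral at each instanton number \cite{Nek,NS,MW}.

For a unitary group the integral is completely understood. Its contributing poles are labelled by Young diagrams, and each residue is read off from the arms and legs of the boxes. This description underlies the proofs \cite{SVa,MO} of the Alday-Gaiotto-Tachikawa relation \cite{AGT}.

For $SO(N)$ and $Sp(N)$ the contour is given by the Jeffrey-Kirwan (JK) residue \cite{JK,BEHT,HKY,HKKP}. The poles can still be drawn with boxes \cite{MW,FMP,HKS,NOM}, but three new features appear. Only part of a Weyl orbit lies inside the contour, several boxes may occupy one position, and the poles need not be simple.

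Nakamura \cite{Nak} dealt with the first feature. He chose the JK vector $\eta=(1,\alpha,\dots,\alpha^{n-1})$ with $\alpha\gg1$ and gave a graphical distinction rule which decides whether a cone contains $\eta$. To obtain a residue from it, one has to decompose the integrand into partial fractions, pole by pole, and then count the Weyl images that pass the rule. In this way he evaluated the ``$Sp(0)$'' partition function for $k\le8$. He asked for a formula or a recursion in terms of box diagrams, and he identified the poles of higher order as the obstacle.

Young diagram formulas were later found in the unrefined limit $\ep_1+\ep_2=0$, where the pole structure simplifies \cite{NZ,CJNS,Jiang}. For independent $\ep_1,\ep_2$ one can apply the general expressions of a JK-residue by iterated residues \cite{SV,DP,BBCV}. These again require a cone test for each flag and each Weyl image.

In this paper we carry out the sum over the Weyl orbit for every pole, with $\ep_1,\ep_2$ independent. Let $D$ be the upper half of the box diagram. Our main result, the \emph{tiling rule}, is
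\begin{equation}\label{intro}
Z(D)=\frac1{2^{d_0}}\sum_{Y_1\sqcup\dots\sqcup Y_r=D}\ \prod_{p=1}^r\frac{\omega(Y_p)}{2(|Y_p|+\dots+|Y_r|)}\ \Res_{z_r=0}\cdots\Res_{z_1=0}\Psi_{Y_1,\dots,Y_r}(z).
\end{equation}
Here the $Y_p$ are translated and reversed Young diagrams, $d_0$ is the multiplicity of the origin in $D$, $\omega$ is the arm-leg product (\ref{omega}), and $\Psi$ is the explicit product (\ref{Psi}). No cones and no partial fractions remain. The formula comes from a recursion that removes one Young diagram at a time.

We prove three further results. The count left open by the distinction rule is given by a hook formula. An $Sp(0)$ diagram without overlaps contributes exactly when its part in each of four lattices is empty or a connected skew diagram. Finally, the $Sp(0)$ formula holds for all $k$; this last proof is independent of (\ref{intro}) and rests on a known theorem about commuting symmetric matrices \cite{BPV,Pan}.

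Section \ref{review} fixes the integrals and the JK-residue. Section \ref{rule} proves the tiling rule. Section \ref{sp0} treats $Sp(0)$ instantons, and section \ref{discuss} describes what remains open. The hook formula is in appendix \ref{hook}.

\section{Nekrasov integrals and Jeffrey-Kirwan residue}\label{review}

In this section we write all the $BCD$ integrands in one form and reduce the sum over a Weyl orbit to one universal functional.

\subsection{The integrands}

Put $\ep=2\ep_+=\ep_1+\ep_2$ and
\begin{equation}
\kappa=\frac{\ep}{\ep_1\ep_2},\qquad S(x)=\frac{x^2(x^2-\ep^2)}{(x^2-\ep_1^2)(x^2-\ep_2^2)}.
\end{equation}
Up to a constant $c_k$, the integrand at instanton number $k$ is
\begin{equation}\label{F}
\cZ=\frac{F}{2^nn!},\qquad F=\kappa^n\prod_{i=1}^nw(\phi_i)\prod_{i<j}S(\phi_i-\phi_j)S(\phi_i+\phi_j),
\end{equation}
with an even function $w$. It is invariant under $W=\mathfrak S_n\ltimes\mathbb Z_2^n$. We use the normalization of \cite{Nak}.

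\begin{example}[\bf pure super-Yang-Mills theories]
For $SO(N)$ we have $n=k$, $c_k=1$ and
\begin{equation}
w(x)=\frac{(-1)^{N+1}x^2(x^2-\ep_+^2)}{P(x-\ep_+)P(x+\ep_+)},\qquad P(x)=x^{N-2\lfloor N/2\rfloor}\prod_{l=1}^{\lfloor N/2\rfloor}(x^2-a_l^2).
\end{equation}
For $Sp(N)$ we have $k=2n+\chi$ with $\chi\in\{0,1\}$, $c_k=(-2\ep_1\ep_2P(\ep_+))^{-\chi}$ and
\begin{equation}
w(x)=\frac{-S(x)^\chi}{P(x-\ep_+)P(x+\ep_+)(4x^2-\ep_1^2)(4x^2-\ep_2^2)},\qquad P(x)=\prod_{l=1}^N(x^2-a_l^2).
\end{equation}
Fundamental hypermultiplets multiply $w$ by an even polynomial and may change $c_k$.\fin
\end{example}

Each residue is a rational function of the parameters, so we may choose them conveniently. We take $\im\ep_1,\im\ep_2>0$ and $|\im a_l|<\im\ep_+$, with the imaginary parts of $\ep_1,\ep_2,a_l$ linearly independent over $\mathbb Q$. Every polar hyperplane is then uniquely written as
\begin{equation}\label{polar}
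Q\cdot\phi=c,\qquad \im c>0,\qquad Q\in\{\pm e_i,\ \pm e_i\pm e_j\ (i\neq j)\},
\end{equation}
and this $Q$ is the charge vector assigned to it in \cite{Nak}. The coordinates of a point where $n$ independent hyperplanes meet lie in $\frac12\mathbb Z\ep_1+\frac12\mathbb Z\ep_2+\sum_l\mathbb Za_l$. The only real element of this group is $0$.

\subsection{Jeffrey-Kirwan residue}

For $K\subset\{1,\dots,n\}$ let
\begin{equation}
\Phi_K=\{e_i\mid i\in K\}\cup\{e_i\pm e_j\mid i,j\in K,\ i<j\}.
\end{equation}
Let $R_K$ be the ring of power series in $u_i$ $(i\in K)$ with the forms $Q\cdot u$ $(Q\in\Phi_K)$ inverted. A basis $\sigma\subset\Phi_K$ of $\mathbb R^K$ defines a basic fraction $f_\sigma=\prod_{Q\in\sigma}(Q\cdot u)^{-1}$. A vector is generic if it lies on no hyperplane spanned by elements of $\Phi_K$.

\begin{proposition}[\cite{BV}]
$R_K$ is the direct sum of $\sum_i\partial_{u_i}R_K$ and the span of the basic fractions. For generic $\xi\in\mathbb R^K$ there is a unique linear functional $J_\xi$ on $R_K$ which vanishes on derivatives and satisfies
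\begin{equation}
J_\xi(f_\sigma)=|\det\sigma|^{-1}\,\one(\xi\in\mathrm{Cone}(\sigma)).
\end{equation}
It depends only on the homogeneous part of degree $-|K|$.\fin
\end{proposition}

\subsection{The sum over a Weyl orbit}

Each Weyl orbit of poles has a unique representative $x$ with
\begin{equation}\label{order}
\im x_1\ge\im x_2\ge\dots\ge\im x_n\ge0.
\end{equation}
We label the orbit by the multiset $D=\{x_1,\dots,x_n\}$ and call its elements boxes. Let $d_y$ be the multiplicity of $y$ in $D$. We want to compute
\begin{equation}
Z(D)=\sum_{\phi_*\in Wx}\JK_{\eta,\phi_*}\cZ,\qquad \eta=(1,\alpha,\dots,\alpha^{n-1}),\quad\alpha\gg1.
\end{equation}
The partition function is $Z_k=c_k\sum_DZ(D)$.

By (\ref{polar}) and (\ref{order}), the charge vectors of the hyperplanes through $x$ belong to $\Phi_{\{1,\dots,n\}}$. Hence $\JK_{\xi,x}\cZ=J_\xi(\cZ(x+u))$. Weyl invariance gives $\JK_{\eta,gx}\cZ=\JK_{g^{-1}\eta,x}\cZ$, and the stabilizer of $x$ has order $2^{d_0}\prod_yd_y!$. Therefore
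\begin{equation}\label{orbit}
Z(D)=\frac{\cJ\big(F(x+u)\big)}{2^{d_0}\prod_yd_y!},\qquad \cJ=\frac1{|W|}\sum_{g\in W}J_{g\eta}.
\end{equation}
The functional $\cJ$ depends neither on the pole nor on the theory.

\section{Tiling rule}\label{rule}

We first derive a recursion for $\cJ$. We then show that, on the Nekrasov integrand, each step of the recursion selects a Young diagram.

\subsection{Notations}\label{notations}

As in \cite{Nak}, we draw a basis $\sigma$ as a graph with one vertex for each index. A vector $\pm e_i\pm e_j$ is a line between $i$ and $j$, and $\pm e_i$ is a half-line at $i$. We write $Q_v=Q\cdot e_v$. Each connected component has as many vectors as vertices. So it consists of one loop, which is a half-line or a cycle, with trees attached.

We root the trees at the loop. For a vertex $v$ not on a cycle, let $Q(v)$ be the line to its parent, or the half-line if $v$ carries it. Expand $\xi=\sum_{Q\in\sigma}\gamma_QQ$ and put
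\begin{equation}\label{tau}
\tau_v=\xi_v-\sum_{c\text{ child of }v}\gamma_{Q(c)}Q(c)_v .
\end{equation}
The equation at $v$ reads
\begin{equation}\label{vertex}
\gamma_{Q(v)}Q(v)_v=\tau_v\quad\text{off the cycles},\qquad \gamma_QQ_v+\gamma_{Q'}Q'_v=\tau_v\quad\text{on a cycle},
\end{equation}
where $Q,Q'$ are the two lines of the cycle at $v$. Thus $\tau_v$ is a signed sum of the $\xi_i$ over the descendants of $v$, including $v$, and it depends only on the subtree below $v$. Going once around a cycle gives $\gamma_Q=\pm\gamma_Q+\sum_v\pm\tau_v$. The first sign is minus because $\sigma$ is a basis. Hence $2\gamma_Q$ is a signed sum of all the $\xi_i$ in the component.

Call $\xi\in\mathbb R^K$ \emph{sparse} if the $|\xi_i|$ are distinct powers of $\alpha$. Each of the above sums then has the sign of its largest term. So $\xi$ is generic, and $J_\xi$ depends only on the signs of the $\xi_i$ and the order of the $|\xi_i|$. Let $\cJ_K$ be the average of $J_\xi$ over these $2^{|K|}|K|!$ signed orders. We have $\cJ_{\{1,\dots,n\}}=\cJ$, and we set $\cJ_\emptyset=1$.

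Finally, for $I=\{i_1<\dots<i_m\}\subset K$ define $\rho_I:R_K\to R_{K\setminus I}$ by
\begin{equation}
\rho_I=(-1)^{m-1}\Res_{u_{i_1}=0}\ \Res_{u_{i_m}=u_{i_1}}\cdots\Res_{u_{i_2}=u_{i_1}}.
\end{equation}
Iterated residues are taken from right to left, with the remaining variables generic.

\subsection{A recursion for the averaged residue}

\begin{lemma}[\bf Recursion]
For $K\ne\emptyset$,
\begin{equation}\label{rec}
\cJ_K=\frac1{2|K|}\sum_{\emptyset\ne I\subset K}\cJ_{K\setminus I}\circ\rho_I .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be sparse and let $|\xi_v|$ be its largest entry. We claim that
\begin{equation}\label{peel}
J_\xi=\one(\xi_v>0)\sum_{I:\ \min I=v}J_{\xi|_{K\setminus I}}\circ\rho_I .
\end{equation}
The lemma follows by averaging. Indeed, the largest entry is positive and sits at a given $v$ with probability $1/(2|K|)$. Under this condition the signed order on $K\setminus I$ is still uniformly distributed.

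Use the coordinates $u_{i_1}$, $u_{i_b}-u_{i_1}$ $(b\ge2)$ and $u_j$ $(j\notin I)$. The map $\rho_I$ kills the derivatives in the first $m$ of them and commutes with the other derivatives. So both sides of (\ref{peel}) vanish on derivatives, and it suffices to compare them on basic fractions.

If $e_v=\sum_{Q\in\sigma}\beta_QQ$, then $f_\sigma=\sum_{\beta_Q\ne0}\beta_Qf_{(\sigma\setminus Q)\cup e_v}$. We may therefore assume $e_v\in\sigma$. The component of $v$ is then a tree $\Gamma$ rooted at $v$, of determinant $\pm1$. The other components give the same factor on both sides, and we omit it.

Call a vertex $c\ne v$ of $\Gamma$ \emph{descending} if $Q(c)=e_p-e_c$, where $p$ is its parent. This forces $p<c$. For every other $c\neq v$ we have $Q(c)=e_c\pm e_p$. Put $\theta_c=\one(\tau_c<0)$ in the first case and $\theta_c=\one(\tau_c>0)$ in the second. Since $\tau_v$ has the sign of $\xi_v$, (\ref{vertex}) gives
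\begin{equation}\label{lhs}
J_\xi(f_\sigma)=\one(\xi_v>0)\prod_{c\in\Gamma\setminus v}\theta_c .
\end{equation}

Now let $\min I=v$. The residue at $u_{i_b}=u_v$ vanishes unless $\sigma$ contains $e_p-e_{i_b}$ for an earlier element $p$ of $I$. By induction on $b$, $\rho_If_\sigma$ vanishes unless $I$ is a subtree of $\Gamma$ containing $v$ whose other vertices are all descending. For such $I$, the map $\rho_I$ deletes $e_v$ and the lines inside $I$, with coefficient $1$.

Let $\partial I$ be the set of vertices outside $I$ whose parent is in $I$. For $c\in\partial I$ the form $Q(c)\cdot u$ becomes $-u_c$ if $c$ is descending, and $u_c$ otherwise. The subtree below $c$ is unchanged. Hence
\begin{equation}\label{rhs}
J_{\xi|_{K\setminus I}}(\rho_If_\sigma)=\prod_{\substack{c\in\partial I\\ \text{descending}}}\big(-\one(\tau_c>0)\big)\prod_{\text{other }c\in\Gamma\setminus I}\theta_c .
\end{equation}

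In (\ref{lhs}), substitute $\theta_c=1-\one(\tau_c>0)$ for each descending child $c$ of $v$ and expand. Whenever the term $1$ is chosen, add $c$ to $I$ and do the same for the descending children of $c$. This produces each product (\ref{rhs}) exactly once, which proves (\ref{peel}).
\end{proof}

For instance, $\cJ(1/u_1)=\frac12$, and for $n=2$ the recursion gives
\begin{equation}\label{small}
\cJ\Big(\frac1{u_2(u_1-u_2)}\Big)=\frac38,\qquad \cJ\Big(\frac1{u_1(u_1\pm u_2)}\Big)=\cJ\Big(\frac1{u_2(u_1+u_2)}\Big)=\frac18 .
\end{equation}

\subsection{Tiles}

We regard a Young diagram $\lambda$ as a subset of $\mathbb Z_{\ge0}\ep_1+\mathbb Z_{\ge0}\ep_2$ with its corner at $0$. For $s\in\lambda$, let $\ell_1(s)$ and $\ell_2(s)$ be the numbers of boxes beyond $s$ in the directions $\ep_1$ and $\ep_2$. Put $E(s)=(\ell_1(s)+1)\ep_1-\ell_2(s)\ep_2$.

\begin{definition}
A \emph{tile} is a set $Y=\{y-s\mid s\in\lambda\}$, where $y\in\mathbb C$ and $\lambda\neq\emptyset$ is a Young diagram. Its weight is
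\begin{equation}\label{omega}
\omega(Y)=\frac{\prod_{s\in\lambda\setminus\{0\}}s\ \prod_{s\in\lambda}(s+\ep)}{\prod_{s\in\lambda}E(s)\,(\ep-E(s))}.
\end{equation}
A \emph{tiling} of $D$ is an ordered sequence $T=(Y_1,\dots,Y_r)$ of tiles in which each point $y$ is covered exactly $d_y$ times. We put $n_p=|Y_p|+\dots+|Y_r|$.\fin
\end{definition}

The next lemma is a variant of the usual box-by-box analysis of the unitary integral \cite{Nek,FM}.

\begin{lemma}[\bf Formation of a tile]
Let $\im x_1\ge\dots\ge\im x_m$ and $\phi_i=x_i+u_i$. Let $G\in R_K$, with $K\supset\{1,\dots,m\}$, have no factor $u_i-u_j$ with $i,j\le m$ in its denominator. Then
\begin{equation}\label{tile}
(-1)^{m-1}\Res_{u_m=u_1}\cdots\Res_{u_2=u_1}\ G\,\kappa^m\prod_{i<j\le m}S(\phi_i-\phi_j)=\omega(Y)\,G\big|_{u_1=\dots=u_m}
\end{equation}
if the $x_i$ are distinct and form a tile $Y$. Otherwise the left side is zero.
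\end{lemma}

\begin{proof}
Put $y_i=\phi_1-\phi_i$ and $s_i=x_1-x_i$. Then $-\Res_{u_j=u_1}$ is the residue in $y_j$ at $s_j$. Suppose that $s_1=0,\dots,s_{j-1}$ are the distinct boxes of a Young diagram $\lambda$, and that the earlier poles were simple. The only factor that can be singular at $y_j=s_j$ is
\begin{equation}
\prod_{s\in\lambda}S(y_j-s)=H(y_j)H(y_j+\ep),
\end{equation}
where telescoping gives
\begin{equation}
H(y)=\prod_{s\in\lambda}\frac{(y-s)(y-s-\ep)}{(y-s-\ep_1)(y-s-\ep_2)}=y\,\frac{\prod_{b\text{ removable}}(y-b-\ep)}{\prod_{b\text{ addable}}(y-b)} .
\end{equation}
If $b$ is addable, then $b-\ep_1$ or $b-\ep_2$ lies in $\lambda$. Hence $\im(b-\ep)<\max_{s\in\lambda}\im s\le\im s_j$, and $H(y_j+\ep)$ is regular at $s_j$. Its zeros are $-\ep$ and the removable boxes. So there is a pole exactly when $s_j$ is addable, and it is simple. By induction, the left side of (\ref{tile}) vanishes unless the $x_i$ form a tile, and in that case it is a constant times the restriction of $G$.

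To find the constant, let $\lambda$ now be the shape of the whole tile and write
\begin{equation}\label{full}
\kappa^m\prod_{i<j}S(y_i-y_j)=\prod_{i\ne j}(y_i-y_j)\prod_{i,j}\frac{y_i-y_j+\ep}{(y_i-y_j+\ep_1)(y_i-y_j+\ep_2)} .
\end{equation}
At step $j$ every vanishing factor equals $-(y_j-s_j)$, and their total exponent is $-1$. The constant is therefore $(-1)^{m-1}$ times the product of the nonzero factors of (\ref{full}) at $y_i=s_i$.

With $q_i=e^{\ep_i}$, $V=\sum_{s\in\lambda}e^s$ and $V^*=\sum_{s\in\lambda}e^{-s}$, these factors are the nonzero weights of
\begin{equation}
(1-q_1)(1-q_2)VV^*=V^*+q_1q_2V-\sum_{s\in\lambda}\big(e^{E(s)}+e^{\ep-E(s)}\big).
\end{equation}
This identity is the standard formula for the tangent character of the Hilbert scheme \cite[Ch.~5]{Hilb}. The $m-1$ nonzero weights $-s$ of $V^*$ absorb the sign, and we obtain (\ref{omega}).
\end{proof}

\subsection{The rule}

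For a tiling $T=(Y_1,\dots,Y_r)$, shift the tile $Y_p$ rigidly by $z_p$ and define
\begin{align}\label{Psi}
\Psi_T(z)={}&\prod_{p=1}^r\Big[\prod_{y\in Y_p}w(y+z_p)\prod_{\{y,y'\}\subset Y_p}S(y+y'+2z_p)\Big]\nonumber\\
&\times\prod_{p<p'}\ \prod_{y\in Y_p,\ y'\in Y_{p'}}S(y-y'+z_p-z_{p'})\,S(y+y'+z_p+z_{p'}),
\end{align}
where $\{y,y'\}$ runs over the unordered pairs of distinct boxes.

\begin{theorem}[\bf Tiling rule]
For every integrand (\ref{F}) of type $B$, $C$ or $D$ and every Weyl orbit of poles,
\begin{equation}\label{main}
Z(D)=\frac1{2^{d_0}}\sum_{T=(Y_1,\dots,Y_r)}\ \prod_{p=1}^r\frac{\omega(Y_p)}{2n_p}\ \Res_{z_r=0}\cdots\Res_{z_1=0}\Psi_T(z),
\end{equation}
where $T$ runs over the tilings of $D$.\fin
\end{theorem}

\begin{proof}
Iterating (\ref{rec}) gives a sum over the ordered partitions of $\{1,\dots,n\}$ into nonempty blocks:
\begin{equation}\label{iter}
\cJ=\sum_{(I_1,\dots,I_r)}\ \prod_{p=1}^r\frac1{2(|I_p|+\dots+|I_r|)}\ \rho_{I_r}\cdots\rho_{I_1}.
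\end{equation}
Fix one partition and write $F(x+u)=G\prod_pC_p$, where $C_p=\kappa^{|I_p|}\prod_{i<j\in I_p}S(\phi_i-\phi_j)$. The denominator of $G$ contains no $u_i-u_j$ with $i,j$ in the same block.

By (\ref{tile}), $\rho_{I_1}$ gives zero unless the $x_i$ $(i\in I_1)$ are distinct and form a tile $Y_1$. In that case it replaces $C_1$ by $\omega(Y_1)$, sets $u_i=z_1$ for $i\in I_1$ in $G$, and takes the residue at $z_1=0$. This residue may be of any order. It creates new denominators only of the form $u_j$, and it commutes with identifying the variables of a later block. So (\ref{tile}) applies in turn to $I_2,\dots,I_r$. When all the blocks give tiles, the restriction of $G$ is $\Psi_T$, and
\begin{equation}
\rho_{I_r}\cdots\rho_{I_1}F(x+u)=\prod_p\omega(Y_p)\ \Res_{z_r=0}\cdots\Res_{z_1=0}\Psi_T .
\end{equation}

A given tiling comes from $\prod_yd_y!$ partitions, since the $d_y$ indices at $y$ can be assigned in any order to the $d_y$ tiles covering $y$. This number cancels the factorials in (\ref{orbit}).
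\end{proof}

In calculations it is convenient to separate the singular factors. Write
\begin{equation}
F(x+u)=L_D(u)\,\Pi_D(u),\qquad L_D=\prod_{Q\in\Phi_{\{1,\dots,n\}}}(Q\cdot u)^{m_Q},
\end{equation}
with $m_Q\in\mathbb Z$ and with $\Pi_D$ regular and nonzero at $u=0$. The $m_Q$ are read off from the positions of the boxes. Put $\nu(D)=-n-\deg L_D$. For a tiling $T$, let $L_T(z)$ be obtained from $L_D$ by deleting the factors $u_i-u_j$ inside each tile and setting $u_i=z_p$ on $Y_p$. Let $\Pi_T(z)$ be $\Pi_D$ after the same substitution.

\begin{corollary}
We have
\begin{equation}\label{reduced}
Z(D)=\frac1{2^{d_0}}\sum_T\frac1{2^rn_1\cdots n_r}\Res_{z_r=0}\cdots\Res_{z_1=0}L_T(z)\,\Pi_T(z).
\end{equation}
Only the Taylor coefficients of $\Pi_D$ of degree $\nu(D)$ enter. If $\nu(D)=0$, then $Z(D)=m(D)\Pi_D(0)$, where the rational number $m(D)$ is the right side of (\ref{reduced}) with $\Pi_T=1$.\fin
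\end{corollary}

\begin{proof}
At each step of (\ref{tile}) the deleted factors multiply to $(u_1-u_j)^{-1}$, on which $-\Res_{u_j=u_1}$ gives $1$. Hence $\prod_p\omega(Y_p)\Psi_T=L_T\Pi_T$. The other statements follow from $\deg L_T=-r-\nu(D)$.
\end{proof}

\begin{remark}
The proof is local at the pole. A Weyl invariant holomorphic insertion can be included in $G$. The proof also applies to the finite poles of the five dimensional integrands. There $\phi_i\in\mathbb C/\pi\mathbb Z$, each linear factor in $S$, $\kappa$ and $\omega$ is replaced by its sine, and $d_0$ counts the boxes at $0$ and $\pi/2$.
\end{remark}

\section{Residues of $Sp(0)$ instantons}\label{sp0}

In this section we take $P=1$ in the $Sp(N)$ integrand. We first work out some residues, then classify the diagrams without overlaps, and finally sum all the residues.

\subsection{Examples}

The first three examples can be compared with the list in \cite{Nak}.

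\begin{example}[\bf a box at the origin]
Let $k=4$ and $D=\{\ep_1,0\}$. Since $w$ is regular at both boxes, only the tiling by one domino contributes. Its weight is $\omega=-\kappa(2\ep_1+\ep_2)/(2(\ep_1-\ep_2))$, and $\Res_{z=0}S(\ep_1+2z)=\omega/(2\kappa^2)$. Thus
\begin{equation}
Z(D)=\frac12\cdot\frac\omega4\cdot\frac{\omega}{2\kappa^2}\,w(\ep_1)w(0)=\frac{2\ep_1+\ep_2}{192\,\ep_1^4\ep_2^2(\ep_1-\ep_2)^2(2\ep_1-\ep_2)},
\end{equation}
which is the listed value.\fin
\end{example}

\begin{example}[\bf overlapping boxes]
Let $k=6$ and $x=(\frac32\ep_1,\frac12\ep_1,\frac12\ep_1)$. Then
\begin{equation}
L_D=\frac{(u_2-u_3)^2}{u_2u_3(u_2+u_3)(u_1-u_2)(u_1-u_3)} .
\end{equation}
The tiles are $\mathsf a=\{\frac12\ep_1\}$, $\mathsf b=\{\frac32\ep_1\}$ and $\mathsf c=\{\frac32\ep_1,\frac12\ep_1\}$. There are five tilings:
\[
\begin{array}{c|ccccc}
T&(\mathsf c,\mathsf a)&(\mathsf a,\mathsf c)&(\mathsf a,\mathsf b,\mathsf a)&(\mathsf a,\mathsf a,\mathsf b)&(\mathsf b,\mathsf a,\mathsf a)\\ \hline
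2^rn_1\cdots n_r&12&24&48&48&48\\
\text{residue of }L_T&-1&1&-1&0&0
\end{array}
\]
Hence $m(D)=-\frac1{16}$. The partial fractions of \cite[\S4.2]{Nak} give $\frac1{48}\cdot\frac12(-6+3+3-6)$, which is the same number.\fin
\end{example}

\begin{example}[\bf the $3\times2$ rectangle]
Let $k=6$ and $x=(\frac12\ep_2+\ep_1,\frac12\ep_2,\frac12\ep_2-\ep_1)$, with $\im\ep_2>2\im\ep_1$. Then
\begin{equation}
L_D=\frac{u_1+u_2}{u_2(u_1-u_2)(u_2-u_3)(u_1+u_3)} .
\end{equation}
The first residue is nonzero only for $Y_1=\{x_2\}$, $\{x_2,x_3\}$ and $\{x_1,x_2,x_3\}$. It leaves $-1/(u_3(u_1+u_3))$, $1/u_1$ and $1$, respectively. By (\ref{small}), $m(D)=\frac16(-\frac18+\frac12+1)=\frac{11}{48}$. Multiplying by $\Pi_D(0)$ gives the listed value
\begin{equation}
Z(D)=\frac{11}{2304\,\ep_1^3\ep_2^2(\ep_1-2\ep_2)(\ep_1-\ep_2)^3(2\ep_1-\ep_2)^2(3\ep_1-\ep_2)} .
\end{equation}
\fin
\end{example}

\begin{example}[\bf a double pole]
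Let $k=8$ and $x=(\ep_1,\ep_2,\ep_1-\ep_2,0)$, with $\im\ep_2<\im\ep_1<2\im\ep_2$. Then $\nu(D)=1$ and
\begin{equation}
L_D=\frac{u_1+u_2}{(u_1^2-u_4^2)(u_2^2-u_4^2)(u_1-u_3)(u_2+u_3)} .
\end{equation}
Put $\pi_i=\partial_{u_i}\Pi_D(0)$. The first tile must be $\{x_1,x_4\}$, $\{x_1,x_3,x_4\}$ or $\{x_2,x_4\}$. The first residue of $L_D\sum_i\pi_iu_i$ is, respectively,
\[
-\frac{\pi_2u_2+\pi_3u_3}{2u_2u_3(u_2+u_3)},\qquad \frac{\pi_2}{2u_2},\qquad \frac{\pi_1u_1+\pi_3u_3}{2u_1u_3(u_1-u_3)} .
\]
Using (\ref{small}) we get
\begin{equation}
Z(D)=\frac12\cdot\frac18\Big(-\frac{\pi_2+\pi_3}{16}+\frac{\pi_2}4+\frac{3\pi_1+\pi_3}{16}\Big)=\frac3{256}(\pi_1+\pi_2).
\end{equation}
The symmetry between $\ep_1$ and $\ep_2$, which the tilings break, is restored in the sum.\fin
\end{example}

\subsection{Diagrams without overlaps}

Let $\hat D$ be the multiset $D\sqcup(-D)$, with an extra box at $0$ when $k$ is odd. This is the generalized Young diagram of \cite{MW,HKS}. Its $k$ boxes lie in the four cosets of $\mathbb Z\ep_1+\mathbb Z\ep_2$ in $\frac12\mathbb Z\ep_1+\frac12\mathbb Z\ep_2$, which we call the four lattices.

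Write $y\preceq y'$ if $y'-y\in\mathbb Z_{\ge0}\ep_1+\mathbb Z_{\ge0}\ep_2$. A \emph{connected skew diagram} is a finite set $C$ that is connected by steps $\pm\ep_1,\pm\ep_2$ and contains the interval $[y,y']$ whenever it contains $y\preceq y'$.

\begin{theorem}
Suppose that $\hat D$ has no repeated box. Then $Z(D)\ne0$ if and only if the part of $\hat D$ in each of the four lattices is empty or a connected skew diagram. In that case $\nu(D)=0$ and $m(D)>0$.\fin
\end{theorem}

\begin{proof}
\emph{Step 1: a toric description.} Index the variables by the boxes, with $u_{-y}=-u_y$ and $u_0=0$. For each arrow $y\to y'=y+\ep_i$ in $\hat D$ take a coordinate $B_{y,y'}$, subject to $B_{y,y'}=B_{-y',-y}$. Absent arrows are set to zero. The torus of maps $g:\hat D\to\mathbb C^*$ with $g_{-y}=g_y^{-1}$ and $g_0=1$ acts on $B_{y,y'}$ with weight $u_{y'}-u_y$. For $y,y+\ep\in\hat D$ put
\begin{equation}
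\mu_y=B_{y,y+\ep_1}B_{y+\ep_1,y+\ep}-B_{y,y+\ep_2}B_{y+\ep_2,y+\ep}.
\end{equation}
We have $\mu_{-y-\ep}=-\mu_y$, so $\mu_{-\ep_+}$ vanishes identically. Keep one equation from each remaining pair. By (\ref{F}), $L_D$ is a positive constant times the product of the weights of these equations divided by the product of the weights of the coordinates.

For $\xi\in W\eta$, let $X_\xi$ be the toric quotient of the space of $B$'s at $\xi$. It is a compact orbifold, possibly empty. We use the following theorem of Brion and Vergne, stated in \cite[\S2]{SV}: for a polynomial $f$, the JK-residue of $f$ divided by the product of the weights is $\int_{X_\xi}f$, up to a positive normalization. So $J_\xi(L_Df)$ is a positive multiple of $\int_{X_\xi}e(\mathcal E)f$, where $\mathcal E$ is the bundle of which $\mu$ is a section.

\emph{Step 2: components are skew diagrams.} Let $B$ solve $\mu=0$, and let $C$ be a connected component of the graph of nonzero arrows. Then $C$ is a connected skew diagram and all its arrows are nonzero. This is the known description of thin modules over a commutative grid \cite{ABENY}, and we include a short proof.

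Since $\mu=0$, consecutive steps $\ep_1,\ep_2$ of a path in the graph can be interchanged, and so can $-\ep_1,-\ep_2$. Suppose a path has two opposite steps, and choose a closest such pair, say $\pm\ep_1$. The steps between them are all $\ep_2$ or all $-\ep_2$. One member of the pair can be moved through these steps to cancel the other. So a shortest path has no opposite steps. For $y\preceq y'$ in $C$ it is therefore increasing, and interchanges turn it into every increasing lattice path from $y$ to $y'$. This proves the claim.

\emph{Step 3: necessity.} Suppose that $B$ also defines a point of $X_\xi$. Its stabilizer is then finite. This forces $C=-C$ for each component, since otherwise we could rescale $C$ by $t$ and $-C$ by $t^{-1}$.

A path in $C$ from a box to its negative passes through a box $y$ whose two coordinates do not have strictly opposite signs. Then $y$ and $-y$ are comparable, so $C$ contains the boxes of its lattice nearest to the origin. Hence each lattice contains at most one component. If the condition of the theorem fails, $\mu$ thus has no zero on any $X_\xi$. Then $e(\mathcal E)=0$ and $Z(D)=0$.

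\emph{Step 4: sufficiency.} Suppose the condition holds. Each nonempty part $C$ spans a contractible square complex. Its numbers of vertices, edges and squares satisfy $f_0-f_1+f_2=1$, and $y\mapsto-y$ fixes exactly one cell. The part contributes $\lfloor f_0/2\rfloor$ variables, $\lceil f_1/2\rceil$ coordinates and $\lfloor f_2/2\rfloor$ equations. It follows that $\nu(D)=0$.

By steps 2 and 3, all arrows are nonzero at a zero of $\mu$ on $X_\xi$. Contractibility gives $B_{y,y'}=g_{y'}/g_y$ for some function $g$. The symmetry of $B$ makes $g_yg_{-y}$ constant on each part, so we can rescale $g$ to lie in the torus. Thus $\mu$ has at most one zero on $X_\xi$, and it has one exactly when $\xi$ lies in the cone of the weights. An isolated zero of a holomorphic section counts positively. So $J_\xi(L_D)\ge0$, with strict inequality in that cone.

The weights contain, up to positive factors, a basis whose loops are half-lines or the cycle $\{e_i+e_j,e_i-e_j\}$ of the central square. By (\ref{hookformula}), the cone of this basis contains some $\xi\in W\eta$. Hence $m(D)>0$.
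\end{proof}

\begin{corollary}
At least $2^{\lfloor k/2\rfloor}$ Weyl orbits contribute to $Z_k^{Sp(0)}$.\fin
\end{corollary}

\begin{proof}
The centrally symmetric ribbons with $k\ge1$ boxes correspond to the palindromic words of length $k-1$ in the two steps $\ep_1$ and $-\ep_2$.
\end{proof}

\subsection{The sum of all the residues}

\begin{theorem}
For every $k\ge0$ and every generic JK vector,
\begin{equation}\label{exp}
Z_k^{Sp(0)}=\frac{(-1)^k}{2^kk!\,\ep_1^k\ep_2^k}.
\end{equation}
\end{theorem}

The proof uses the familiar relation between instanton integrals and Hilbert series \cite{NS,BHM}. It also uses the following theorem \cite{BPV,Pan}: for generic symmetric $k\times k$ matrices $B_1,B_2$, the entries of $[B_1,B_2]$ above the diagonal form a regular sequence and generate a prime ideal.

\begin{proof}
\emph{Step 1: a real integral.} Both sides are rational functions, so we may take $\ep_j=ib_j$ with $b_j>0$ and $b_1/b_2$ irrational. Then $\cZ$ is integrable on $\mathbb R^n$. Decompose it into partial fractions, each having poles along hyperplanes (\ref{polar}) with linearly independent $Q$'s. If the $Q$'s of a term do not span, its Fourier transform is supported on nongeneric vectors. If they form a basis, Cauchy's formula applies in each coordinate $Q\cdot\phi$. For generic $\xi$ this gives
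\begin{equation}
\int_{\mathbb R^n}\frac{d^n\phi}{(2\pi i)^n}\,e^{i\xi\cdot\phi}\cZ=\sum_{\phi_*}\JK_{\xi,\phi_*}\big(e^{i\xi\cdot\phi}\cZ\big).
\end{equation}
Let $\xi\to0$ along a ray. In every chamber we find, for $k=2n+\chi$,
\begin{align}\label{real}
Z_k={}&\frac{(b_1+b_2)^n}{n!\,(2b_1b_2)^{n+\chi}}\int_{\mathbb R^n}\frac{d^n\phi}{(2\pi)^n}\prod_j\frac{S(\phi_j)^\chi}{(4\phi_j^2+b_1^2)(4\phi_j^2+b_2^2)}\nonumber\\
&\times\prod_{i<j}S(\phi_i-\phi_j)S(\phi_i+\phi_j).
\end{align}

\emph{Step 2: a Hilbert series.} Consider the $O(k)$-invariant functions on the variety of commuting symmetric pairs, and restrict them to diagonal pairs. This map is injective. Indeed, the variety is reduced and irreducible, and a pair is orthogonally diagonalizable when $B_1$ has distinct eigenvalues. The image is $\mathbb C[\mathbb C^{2k}]^{\mathfrak S_k}$, because the functions $\operatorname{tr}B_1^iB_2^j$ restrict to its generators.

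Let $H_k(t_1,t_2)$ be the Hilbert series of this ring and put $t_j=e^{-\beta b_j}$. Molien's formula for $\mathfrak S_k$ gives
\begin{equation}\label{lim1}
\lim_{\beta\to0^+}\beta^{2k}H_k=\frac1{k!\,(b_1b_2)^k}.
\end{equation}
On the other hand, the Koszul resolution gives
\begin{equation}
H_k=\int_{O(k)}\frac{\det(1-t_1t_2\Lambda^2g)}{\det(1-t_1\mathrm{Sym}^2g)\det(1-t_2\mathrm{Sym}^2g)}\,dg .
\end{equation}
The components of $O(k)$ correspond to the ways of writing $k=2m+\chi_++\chi_-$ with $\chi_\pm\in\{0,1\}$. The eigenvalues $g_1,\dots,g_k$ are $m$ pairs $e^{\pm i\vartheta_j}$, together with $\chi_\pm$ copies of $\pm1$. Weyl's integration formula gives
\begin{equation}\label{weyl}
H_k=\sum_{\chi_\pm}\frac1{2^{m+\chi_++\chi_-}m!}\int\frac{d^m\vartheta}{(2\pi)^m}\left(\frac{1-t_1t_2}{(1-t_1)(1-t_2)}\right)^{m}\frac{\prod'_{i<j}\zeta(g_ig_j)}{\prod_i(1-t_1g_i^2)(1-t_2g_i^2)},
\end{equation}
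where the prime omits the $m$ conjugate pairs and
\[
\zeta(y)=\frac{(1-y)(1-t_1t_2y)}{(1-t_1y)(1-t_2y)} .
\]

\emph{Step 3: the limit.} Cut each circle into two halves, $\vartheta_j=\beta\phi_j$ and $\vartheta_j=\pi+\beta\phi_j$, with $|\beta\phi_j|\le\pi/2$. For $|y|=1$ we have
\[
\left|\frac{1-y}{1-t_1y}\right|\le2,\qquad\left|\frac{1-t_1t_2y}{1-t_2y}\right|\le1+\frac{1-t_1}{1-t_2}.
\]
So $\zeta$ is bounded on the unit circle, uniformly for $0<\beta\le1$. Moreover $|1-te^{2i\vartheta}|^2=(1-t)^2+4t\sin^2\vartheta$. Hence the integrand of $\beta^{2k}H_k$, in the variables $\phi_j$, is bounded by a constant times $\prod_j(1+\phi_j^2)^{-2}$. We may therefore take the limit under the integral.

As $\beta\to0$, we have $|\zeta(e^{i\beta\phi})|^2\to S(\phi)$ and $\zeta(-e^{i\beta\phi})\to1$. The eigenvalues near $1$ thus decouple from those near $-1$. If $n_\pm$ angles lie in the two halves, the number of choices is $m!/(n_+!\,n_-!)$, and each group gives (\ref{real}) with $k_\pm=2n_\pm+\chi_\pm$. Therefore
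\begin{equation}\label{lim2}
\lim_{\beta\to0^+}\beta^{2k}H_k=\sum_{k_++k_-=k}Z_{k_+}Z_{k_-}.
\end{equation}
Comparing (\ref{lim1}) and (\ref{lim2}) yields
\begin{equation}\label{square}
\Big(\sum_kq^kZ_k^{Sp(0)}\Big)^2=\exp\Big(-\frac q{\ep_1\ep_2}\Big)=\sum_k(-q)^kZ_k^{U(1)} .
\end{equation}
Since $Z_0=1$, this proves (\ref{exp}).
\end{proof}

\section{Discussions}\label{discuss}

The tiling rule expresses every refined $BCD$ residue through ordinary Young diagrams. They occur as the pieces into which a pole is cut. Inside a piece all residues are simple, and derivatives arise only from moving whole pieces. Equation (\ref{square}) explains the resemblance between $Sp(0)$ and $U(1)$ noticed in \cite{Nak}.

The rule has two limitations. First, it refers to the chamber of \cite{Nak}. Some choice is unavoidable, because the individual $Z(D)$ depend on the chamber, as the example in appendix \ref{hook} shows. Second, its terms can cancel. It decides by a finite sum whether a given diagram contributes, but we have a criterion in terms of shape only for $Sp(0)$ diagrams without overlaps. We have also not treated matter in rank two representations, which adds poles to $S$.

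It was asked in \cite{Nak} whether the $Sp(0)$ residues are related to a family of orthogonal polynomials. The number of contributing orbits grows at least exponentially, while the number of tuples of partitions of a fixed length and total size $k$ is $e^{O(\sqrt k)}$. So these orbits cannot label a graded basis of the Fock space of finitely many bosons, as Jack polynomials do for $U(1)$. The operators that attach a tile seem a better starting point for an algebraic description.

\appendix
\section{A hook formula for the multiplicity factors}\label{hook}

For a basis $\sigma$ of charge vectors, the multiplicity factor of \cite{HKS,Nak} is
\[
A_{\sigma,\eta}=\#\{g\in W\mid g\eta\in\mathrm{Cone}(\sigma)\}.
\]
The distinction rule characterizes the elements of this set. Here we count them, in the notation of section \ref{notations}.

For a vertex $v$ off the cycles, put $\delta_v=Q(v)_v$ and let $h_v$ be the number of its descendants, including $v$. Call a vertex $v$ of a cycle \emph{turning} if the two lines of the cycle have the same sign $\delta_v$ at $v$. For a turning vertex, let $h_v$ be the size of its component. In both cases put
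\begin{equation}
h'_v=\sum_{\substack{c\text{ child of }v\\ Q(c)_v=-\delta_v}}h_c .
\end{equation}

\begin{proposition}
If every cycle of $\sigma$ has exactly one turning vertex, then
\begin{equation}\label{hookformula}
A_{\sigma,\eta}=2^nn!\prod_v\frac{2h'_v+1}{2h_v},
\end{equation}
where $v$ runs over the turning vertices and the vertices off the cycles. Otherwise $A_{\sigma,\eta}=0$.\fin
\end{proposition}

\begin{proof}
Choose $\xi\in W\eta$ uniformly. We need the probability that all the $\gamma_Q$ are positive. The signed orders on disjoint sets of vertices are independent of each other and of which set contains the largest entry.

Let $v$ be off the cycles, and suppose that $\gamma_Q>0$ for all lines below $v$. By (\ref{tau}) and (\ref{vertex}), $\gamma_{Q(v)}>0$ in exactly two cases. Either the largest entry among the descendants of $v$ is $\xi_v$ and has sign $\delta_v$, or it lies in the subtree of a child $c$ with $Q(c)_v=-\delta_v$. The conditional probability is $(\frac12+h'_v)/h_v$.

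Now take a cycle, and suppose that $\gamma_Q>0$ on the attached trees. Let the largest entry of the component, of size $M$, lie in the tree rooted at $v$. For large $\alpha$, every $|\gamma_Q|$ on the cycle is close to $M/2$, while $|\tau_v|$ is close to $M$. At the other vertices of the cycle, $|\tau_{v'}|\ll M$. By (\ref{vertex}), positivity on the cycle holds exactly when $v$ is the only turning vertex and $\tau_v$ has sign $\delta_v$. If there is exactly one turning vertex $v$, this event has probability $(\frac12+h'_v)/h_v$. Otherwise it never occurs. Multiplying the probabilities from the leaves inward gives (\ref{hookformula}).
\end{proof}

This is a signed analogue of the hook formula for forests \cite{Knuth}. For a path the factors are $\frac{2j-1}{2j}$ or $\frac1{2j}$, which are the weights of \'Ecalle's organic average \cite{EM}.

\begin{example}[\bf dependence on the chamber]
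The ribbon $\hat D=\pm\{\frac12\ep_1,\frac32\ep_1,\frac32\ep_1-\ep_2\}$ has, with the boxes numbered in this order, the single basis $\sigma=\{e_1,e_2-e_1,e_2-e_3\}$. The hook formula gives $A_{\sigma,\eta}=48\cdot\frac12\cdot\frac14\cdot\frac56=5$. The cone is
\[
\xi_3<0,\qquad\xi_2+\xi_3>0,\qquad\xi_1+\xi_2+\xi_3>0 .
\]
Only three Weyl images of the generic vector $(2,3,4)$ lie in it, namely $(4,3,-2)$, $(3,4,-2)$ and $(2,4,-3)$. In that chamber the residue of this orbit is therefore $\frac35Z(D)$, although the total (\ref{exp}) is unchanged.\fin
\end{example}

\end{document}
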